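\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\SR}{SR}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Systolic finiteness via colorings]{Finiteness for the systolic area of groups via vertex colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of the theorem of Rudyak and Sabourau that groups of systolic area less than~$C$ have at most $A^{C^3}$ unfree factors. The proof colors the vertices of a fine triangulation and reads the unfree factor off the edge-path presentation. It lowers the exponent from $C^3$ to~$C^2$, and it also recovers their uniform systolic inequality for unfree groups.
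\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All complexes below are finite, connected, simplicial and of dimension at most two. A metric on a complex is \emph{piecewise flat} if, possibly after a subdivision, it makes every simplex Euclidean.

\medskip
For a piecewise flat complex~$X$, write $\sys(X)$ for the infimal length of its noncontractible loops. The \emph{systolic area} and the \emph{systolic ratio} of a finitely presentable group~$G$ are
\[
\sigma(G)=\inf_X\frac{\area(X)}{\sys(X)^2},
\qquad
\SR(G)=\sigma(G)^{-1},
\]
where $X$ ranges over the piecewise flat complexes with $\pi_1(X)\simeq G$. Free groups, including the trivial one, have zero systolic area. A group which is not free is called \emph{unfree}.

By the existence and uniqueness of Grushko decompositions \cite[\S3]{SW}, one can write $G\simeq F*H$, where $F$ is free and $H$ does not have $\mathbb Z$ as a free factor, and $G$ determines $H$ up to isomorphism. One calls $H$ the \emph{unfree factor} of~$G$. It does not change when $G$ is replaced by its free product with a finitely generated free group.

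\medskip
Gromov proved that $\SR(G)\le 10^4$ for unfree~$G$ \cite[6.7.A]{Gr1}, and asked how many groups have systolic area below a given bound \cite[p.~337]{Gr2}. Katz, Rudyak and Sabourau \cite{KRS} replaced $10^4$ by~$12$. Rudyak and Sabourau \cite{RS} then obtained $16/\pi$, and showed that the groups with $\sigma(G)<C$ have at most $A^{C^3}$ unfree factors. Their proof modifies an almost extremal complex until all its balls of a fixed radius have large area. It relies on a regularization of the metric, on the semialgebraic structure of distance spheres, on surgery with spherical cones, and on an induction over the rank of~$F$.

For groups with $F$ trivial, Babenko, Balacheff and Bulteau \cite{BBB} improved the count to $B^{C^{1+o(1)}}$. Their argument takes the regularization lemma and the area estimate of~\cite{RS} as its starting point. The inequality $\SR(G)\le4$ for unfree groups is now known, and has short proofs; see \cite[Theorem~3.1]{KKSSW} and~\cite{Na}.

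\medskip
Our purpose is to give an elementary proof of the finiteness theorem, with no restriction on~$F$.

\begin{theorem}\label{thm:fin}
For every $C>0$, the finitely presentable groups $G$ with $\sigma(G)<C$ have, up to isomorphism, at most
\[
2^{(600\,C)^2}
\]
unfree factors. Moreover, the number of these factors is at most $A^{C^3}$, with $A=2^{1\,800\,000}$.
\end{theorem}

The other main result of~\cite{RS} comes out of the same construction, with a constant between theirs and the best known one.

\begin{theorem}\label{thm:ratio}
If $G$ is finitely presentable and unfree, then
\[
\SR(G)\le\frac{8}{\sqrt3}<\frac{16}{\pi}.
\]
\end{theorem}

We neither alter the metric nor remove free factors one at a time. Instead, we subdivide the complex finely and consider the region near the centers of the balls with many vertices. A packing argument divides this region into a bounded number of small connected color classes. The rest of the complex may need arbitrarily many colors, but these extra colors never occur on a triangle with three different colors. Hence they contribute only free generators to the fundamental group. The only results we quote are the edge-path presentation of~$\pi_1$ and the fact that the unfree factor is well defined.

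Several ingredients are borrowed. The use of a minimal separating set is due to Papasoglu \cite{Pa}, following Guth \cite{Gu}, and was refined by Nabutovsky~\cite{Na}. Its discrete form, Lemma~\ref{lem:sep} below, is a variant of an argument of Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}. Theorem~\ref{thm:comb}\,(i) is essentially the two-dimensional case of their Theorem~1.4. Deducing Riemannian systolic inequalities from discrete ones goes back to \cite{CHM,KLM}, and counting groups through a maximal packing by balls is already in~\cite{RS}. What appears to be new is the coloring of Proposition~\ref{prop:color}, and its use to split off all the uncontrolled generators at once.

\medskip
Section~\ref{sec:prelim} fixes the notation. The coloring is constructed in Section~\ref{sec:color}, and the subdivision in Section~\ref{sec:subdiv}. In Section~\ref{sec:count} we turn a coloring into a presentation. The two theorems are proved in Section~\ref{sec:main}.

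\section{Topological preliminaries}\label{sec:prelim}

Let $X$ be a complex with vertex set~$V$. Distances between vertices will always be counted in edges. We denote by $B(x,k)$ and $S(x,k)$ the sets of vertices at distance at most~$k$ and exactly~$k$ from~$x$. An edge path lies \emph{in} a subset $U\subset V$ if all its vertices belong to~$U$. Connectedness and components of~$U$ refer to such paths. Two disjoint subsets of~$V$ are \emph{adjacent} if some edge joins them.

The word \emph{contractible} means contractible in~$X$. Let $s(X)$ be the least number of edges of a noncontractible edge loop, with $s(X)=\infty$ if there is none.

\begin{lemma}\label{lem:ball}
If $2k+1<s(X)$, then every edge loop in $B(x,k)$ is contractible.
\end{lemma}

\begin{proof}
Join each vertex of the loop to~$x$ by a shortest edge path. This expresses the loop, up to free homotopy, as a product of loops with at most $2k+1$ edges each.
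\end{proof}

We recall the edge-path presentation \cite[Chapter~3, \S\S6--7]{Sp}. Given a maximal tree~$T$ in the $1$-skeleton, $\pi_1(X)$ has one generator $g_{uv}=g_{vu}^{-1}$ for each edge~$uv$, and the relations
\begin{equation}\label{eq:pres}
g_{uv}=1\ \text{ for } uv\subset T,
\qquad
g_{uv}\,g_{vw}=g_{uw}\ \text{ for each triangle } uvw.
\end{equation}
The product of the generators along a contractible edge loop equals~$1$.

\section{Colorings of complexes}\label{sec:color}

Fix an integer $r\ge1$. Call a vertex $x$ \emph{heavy} if $|B(x,r)|\ge(r+1)^2$.

\begin{lemma}\label{lem:sep}
There is a subset $Y\subset V$ such that
\begin{enumerate}
\item[(i)] every component of $V\setminus Y$ lies in a ball of radius~$r$;
\item[(ii)] the midpoint of every simple path in~$Y$ with $2r$ edges is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ satisfies~(i). Among all sets satisfying~(i), let $Y$ have the fewest elements. For $x\in V$ and $0\le k\le r$, put
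\[
Y'=\bigl(Y\setminus B(x,k)\bigr)\cup S(x,k).
\]
A component of $V\setminus Y'$ misses $S(x,k)$, so it is either contained in $B(x,k)$ or disjoint from it. In the second case it also misses~$Y$, and so lies in a component of $V\setminus Y$. Thus $Y'$ satisfies~(i), and minimality gives
\[
|S(x,k)|\ge|Y\cap B(x,k)|.
\]
If $x$ is the midpoint of a simple path in~$Y$ with $2r$ edges, the right-hand side is at least $2k+1$. Summing over $k=0,\dots,r$, we get $|B(x,r)|\ge(r+1)^2$.
\end{proof}

\begin{definition}
A \emph{coloring} of~$X$ is a partition of~$V$ into nonempty connected sets $V_1,\dots,V_m$, called \emph{classes}. The vertices of~$V_i$ have \emph{color}~$i$. A triangle of~$X$ is \emph{tricolored} if its vertices have three different colors.
\end{definition}

The next proposition is the main step. It gives no bound on the total number~$m$ of colors, and none will be needed.

\begin{proposition}\label{prop:color}
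There are a coloring of~$X$ and an integer~$N$, with $0\le N\le|V|/(r+1)^2$, such that
\begin{enumerate}
\item[(i)] every class lies in a ball of radius $4r+1$;
\item[(ii)] only the colors $1,\dots,N$ occur on tricolored triangles;
\item[(iii)] if $N=0$ and $2r+1<s(X)$, then every edge loop in a single class is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=\{p_1,\dots,p_N\}$ be a maximal set of heavy vertices whose balls of radius~$r$ are pairwise disjoint. Then $N(r+1)^2\le|V|$ and, by maximality, every heavy vertex belongs to
\[
\Omega=B(p_1,2r)\cup\dots\cup B(p_N,2r).
\]

Take $Y$ from Lemma~\ref{lem:sep}. The components of $Y\setminus\Omega$ and those of $V\setminus(Y\cup\Omega)$ will be called \emph{pieces}. A piece of the first kind has no heavy vertex, so it contains no simple path with $2r$ edges. A piece of the second kind lies in a ball of radius~$r$. In both cases, any two vertices of a piece are at distance at most~$2r$.

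We assign the colors in three steps.
\begin{enumerate}
\item Give $p_i$ the color~$i$. Then, for $k=1,\dots,2r$ in turn, give each vertex at distance~$k$ from~$P$ the color of one of its neighbors at distance $k-1$ from~$P$. This colors~$\Omega$.
\item For each piece adjacent to~$\Omega$, choose a vertex of~$\Omega$ adjacent to it, and give the color of that vertex to the whole piece.
\item Give each remaining piece a new color of its own.
\end{enumerate}
A vertex of~$\Omega$ of color~$i$ is joined to~$p_i$ by a path of that color with at most $2r$ edges. Hence, for $i\le N$, the class $V_i$ is connected and lies in $B(p_i,2r+1+2r)$. The other classes are pieces. This proves that we have a coloring, and that it satisfies~(i).

Consider a triangle with no vertex in~$\Omega$. Two of its three vertices are both in~$Y$ or both outside~$Y$. Being neighbors, they lie in the same piece, and so have the same color. A tricolored triangle therefore has a vertex in~$\Omega$. Each of its vertices then lies in~$\Omega$ or in a piece adjacent to~$\Omega$, which proves~(ii).

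If $N=0$, the classes are exactly the pieces. For a piece of the second kind, (iii) follows from Lemma~\ref{lem:ball}. In a piece of the first kind, every simple cycle has at most $2r$ edges and is contractible. Hence so is every edge loop in that piece.
\end{proof}

\section{Existence of fine subdivisions}\label{sec:subdiv}

The following lemma is the only place where the metric is used.

\begin{lemma}\label{lem:subdiv}
Let $X$ be a piecewise flat complex with $\sys(X)=1$. For $0<h<1$, there is a subdivision $X_h$ of~$X$ with $s(X_h)\ge1/h$ whose vertex set $V(X_h)$ satisfies
\[
h^2\,|V(X_h)|\le\frac{2}{\sqrt3}\area(X)+O(h).
\]
The implied constant depends only on $X$ and its metric.
\end{lemma}

\begin{proof}
We may assume that the simplices of~$X$ are Euclidean. Lay each triangle~$\Delta$ of~$X$ on a tiling of the plane by equilateral triangles of side~$h$. The tiles cut $\Delta$ into convex polygons of diameter at most~$h$, each with at most six corners. Only $O(1/h)$ tiles meet $\partial\Delta$, since they all lie within distance~$h$ of it.

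Subdivide each edge of~$X$ at all the corners which lie on it, coming from all the triangles that contain it. Cut each edge contained in no triangle into $O(1/h)$ segments of length at most~$h$. Keep the tiles lying in the interior of a triangle~$\Delta$, and triangulate every other polygon by coning its subdivided boundary from an interior point. In the resulting subdivision~$X_h$ all edges have length at most~$h$, so $s(X_h)\ge1/h$.

All but $O(1/h)$ vertices of~$X_h$ are vertices of the tilings. The vertices of a tiling are the centers of nonoverlapping regular hexagons of area $\frac{\sqrt3}{2}h^2$. The hexagons centered in~$\Delta$ lie within distance~$h$ of~$\Delta$, so their total area is at most $\area(\Delta)+O(h)$. Summing over~$\Delta$ gives the estimate.
\end{proof}

\section{Counting fundamental groups}\label{sec:count}

\begin{definition}
Take a simple graph on $\{1,\dots,N\}$, some of whose edges are marked. Associate with it the group with one generator $g_{ij}$ for each edge $ij$, $i<j$, and the relations
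\[
g_{ij}=1\ \text{ if $ij$ is marked},
\qquad
g_{ij}\,g_{jk}=g_{ik}\ \text{ if $i<j<k$ span a $3$-cycle}.
\]
Let $\Gamma(N)$ be the set of isomorphism classes of the groups so obtained.
\end{definition}

The set $\Gamma(0)$ consists of the trivial group, and $\Gamma(N)\subset\Gamma(N+1)$. Each pair $i<j$ is a marked edge, an unmarked edge or not an edge, so
\begin{equation}\label{eq:count}
|\Gamma(N)|\le3^{N^2/2}.
\end{equation}

\begin{lemma}\label{lem:pres}
Consider a coloring of~$X$ such that every edge loop in a single class is contractible.
\begin{enumerate}
\item[(i)] If no triangle is tricolored, then $\pi_1(X)$ is free.
\item[(ii)] Suppose that only the colors $1,\dots,N$ occur on tricolored triangles, and that every edge loop in a union of two or three pairwise adjacent classes is contractible. Then $\pi_1(X)\simeq F*G'$ with $F$ free and $G'\in\Gamma(N)$.
\end{enumerate}
\end{lemma}

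\begin{proof}
Choose a spanning tree in each class, extend their union to a maximal tree~$T$, and consider the presentation~\eqref{eq:pres}. An edge with both ends in one class can be closed up by a path of~$T$ in that class. The resulting loop is contractible, so the generator of this edge is trivial and we delete it. Orient each remaining edge from its lower color to its higher color. Apart from trivial ones, the relations now take three forms:
\begin{itemize}
\item $g_e=1$, for an edge $e$ of~$T$;
\item $g_e=g_{e'}$, for a triangle with exactly two colors;
\item $g_e\,g_{e'}=g_{e''}$, for a tricolored triangle.
\end{itemize}
Relations of the first two forms only delete or identify generators. This proves~(i).

For~(ii), let $e$ and $e'$ be two edges from $V_i$ to~$V_j$, where $i<j$. Together with paths of~$T$ in $V_i$ and in~$V_j$, they form a contractible loop. Hence $g_e=g_{e'}$, and we call this element~$g_{ij}$. In the same way, if $i<j<k$ and the classes $V_i,V_j,V_k$ are pairwise adjacent, then three edges between them and paths of~$T$ inside them form a contractible loop. Hence $g_{ij}\,g_{jk}=g_{ik}$.

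Adding relations which already hold does not change a group. We add all the identifications $g_e=g_{e'}$ just found, and the relations $g_{ij}\,g_{jk}=g_{ik}$ for which $k\le N$. The latter include those of all the tricolored triangles. Thus $\pi_1(X)$ is presented by one generator $g_{ij}$ for each adjacent pair of classes $V_i,V_j$ with $i<j$, subject to
\begin{align*}
g_{ij}&=1&&\text{if an edge of $T$ joins $V_i$ to $V_j$,}\\
g_{ij}\,g_{jk}&=g_{ik}&&\text{if $i<j<k\le N$ and $V_i,V_j,V_k$ are pairwise adjacent.}
\end{align*}
A generator $g_{ij}$ with $j>N$ is either set equal to~$1$ or occurs in no relation. These generators span a free factor~$F$ which is a free group, and the remaining generators and relations present a group in~$\Gamma(N)$.
\end{proof}

\section{Main results}\label{sec:main}

We first prove a combinatorial form of both theorems.

\begin{theorem}\label{thm:comb}
Let $X$ be a complex with vertex set~$V$, and let $r\ge1$ be an integer.
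\begin{enumerate}
\item[(i)] If $s(X)>2r+1$ and $\pi_1(X)$ is unfree, then $|V|\ge(r+1)^2$.
\item[(ii)] If $s(X)>24r+9$, then $\pi_1(X)$ has the same unfree factor as a group in $\Gamma(N)$, for some $N\le|V|/(r+1)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the coloring and the integer~$N$ of Proposition~\ref{prop:color}.

(i) If $|V|<(r+1)^2$, then $N=0$. So no triangle is tricolored, and every edge loop in a single class is contractible. By Lemma~\ref{lem:pres}\,(i), $\pi_1(X)$ is free.

(ii) Each class lies in a ball of radius $4r+1$, and so has diameter at most $8r+2$. A class together with all the classes adjacent to it therefore lies in a ball of radius
\[
(4r+1)+1+(8r+2)=12r+4.
\]
Since $2(12r+4)+1<s(X)$, every edge loop in such a ball is contractible by Lemma~\ref{lem:ball}. Hence Lemma~\ref{lem:pres}\,(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
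Let $X$ be a piecewise flat complex with fundamental group~$G$, scaled so that $\sys(X)=1$. Put $h=1/(2r+2)$. The subdivision of Lemma~\ref{lem:subdiv} satisfies $s(X_h)\ge2r+2$, so Theorem~\ref{thm:comb}\,(i) yields
\[
\frac14=h^2(r+1)^2\le h^2\,|V(X_h)|\le\frac2{\sqrt3}\area(X)+O(h).
\]
Letting $r\to\infty$, we obtain $\area(X)\ge\sqrt3/8$. Hence $\sigma(G)\ge\sqrt3/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Let $\sigma(G)<C$. We claim that $G$ has the same unfree factor as a group in $\Gamma(\lfloor666\,C\rfloor)$. This is clear if $G$ is trivial. Otherwise, choose a piecewise flat complex~$X$ with $\pi_1(X)\simeq G$, $\sys(X)=1$ and $\area(X)<C$. Put $h=1/(24r+24)$. Then $s(X_h)>24r+9$, and Theorem~\ref{thm:comb}\,(ii) applies to~$X_h$ with
\[
N\le\frac{|V(X_h)|}{(r+1)^2}=576\,h^2\,|V(X_h)|\le384\sqrt3\,\area(X)+O(h).
\]
Since $384\sqrt3<666$, we have $N\le666\,C$ for large~$r$, which proves the claim.

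By~\eqref{eq:count}, the number of unfree factors is at most
\[
3^{(666\,C)^2/2}\le2^{(600\,C)^2}.
\]
If $C\ge1/5$, then $(600\,C)^2\le1\,800\,000\,C^3$, so this number is at most~$A^{C^3}$. If $C<1/5$, then $C<\sqrt3/8$, and every group with $\sigma(G)<C$ is free by Theorem~\ref{thm:ratio}. In that case the trivial group is the only unfree factor, and the bound $A^{C^3}$ holds as well.
\end{proof}

\end{document}
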